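\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rel}{\mathrel{\mathcal R}}

\begin{document}

\title[Measures invariant under minimal homeomorphisms]{Measures on the Cantor
space that are invariant under a minimal homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
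A probability measure on the Cantor space is called fair if some minimal
homeomorphism preserves it. We settle the problem of characterising such
measures. A measure is fair exactly when its automorphism group acts minimally,
and it is ergodic for a minimal homeomorphism exactly when this action is also
ergodic. More generally, the invariant measures of any minimal group action
form a closed face of the simplex of invariant measures of a single minimal
homeomorphism. We also describe fairness by a transfinite back-and-forth
condition on the measures of clopen sets. Our main result is that these criteria
cannot be replaced by a Borel one. The fair measures, and the ergodic measures
of minimal homeomorphisms, form complete analytic sets, even among measures with
rational clopen values. Hence Akin's subset condition, which recognises the
measures of uniquely ergodic minimal systems, has no analogue once unique
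ergodicity is dropped.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The measures of uniquely ergodic minimal homeomorphisms of the Cantor space can
be recognised from their values on clopen sets. By the theorems of Glasner and
Weiss \cite{GW} and Akin \cite{Akin}, they are the \emph{good} measures. These
are the full non-atomic probability measures \(\mu\) such that, for clopen sets
with \(\mu(U)<\mu(V)\), some clopen subset of \(V\) has measure \(\mu(U)\).
Ibarluc\'ia and Melleray \cite{IM,Mel19} gave a criterion of the same kind for
a set of measures to be the whole simplex of invariant measures of a minimal
homeomorphism. Both criteria are Borel; for the second one see \cite{Mel20}.

This leaves the case of a single measure without unique ergodicity: \emph{which
measures are invariant, or ergodic, for some minimal homeomorphism?} An obvious
necessary condition is that the automorphism group of the measure acts
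minimally. Akin \cite{AkinOP} asked whether this condition forces goodness.
Bezuglyi and Handelman \cite{BH} showed that it does not, as ergodic measures of
minimal homeomorphisms need not be good. Niemiec \cite{N} constructed
homogeneous non-good measures with minimal automorphism groups. Recently Glasner
\cite{G} called a measure \emph{fair} if it is invariant under a minimal
homeomorphism. He compared fairness with goodness, ergodicity and minimality of
the automorphism group, and observed that an intrinsic condition for fairness is
elusive. We give such a condition, and we prove that no Borel condition can do
the job.

\begin{thmx}[cf. Corollaries~\ref{cor:criterion} and \ref{cor:complete}]
\label{thm:main}
Let \(\mu\) range over Borel probability measures on the Cantor space.
\begin{enumerate}[\upshape(A)]
\item \(\mu\) is fair iff \(\Aut(\mu)\) acts minimally.
\item \(\mu\) is an ergodic measure of a minimal homeomorphism iff \(\Aut(\mu)\)
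 acts minimally and \(\mu\) is ergodic for this action.
\item Each of these two classes of measures is complete analytic, and so is its
 intersection with the class of measures having rational values on clopen sets.
 In particular, none of these classes is Borel.
\end{enumerate}
\end{thmx}

We obtain this theorem from more precise statements:
\begin{itemize}
\item Theorem~\ref{thm:face} says that for any minimal action of any group there
 is a minimal homeomorphism that preserves all invariant measures of the action
 and keeps all its ergodic measures ergodic.
\item Theorem~\ref{thm:intrinsic} expresses fairness as the conjunction of Borel
 conditions \((C_\alpha)\), \(\alpha<\omega_1\), which mention only the measures
 of clopen sets. By Corollary~\ref{cor:rank}, no single \((C_\alpha)\) suffices.
\item Theorem~\ref{thm:trees} assigns continuously to each tree a
 rational-valued measure. If the tree has an infinite branch, the measure is
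 ergodic for a minimal homeomorphism. Otherwise its automorphism group has
 a proper invariant clopen set.
\end{itemize}

Several tools used here are classical. Building a minimal homeomorphism from
nested Kakutani--Rokhlin partitions is the technique of \cite{HPS,Akin,IM}.
Part (A) needs nothing more, and we claim no originality for it. For one measure
and measurable maps, the counterpart of (B) is the known fact that the full
group of an ergodic equivalence relation contains an ergodic transformation (see
\cite{KGlobal}). Our construction is continuous and treats all invariant
measures at once. For (C) we use homogeneous measures with values in a group, as
in \cite{N}, and control the kernel of a real-valued homomorphism on this group;
the relevance of such kernels was shown in \cite{BH}. Encoding trees in
back-and-forth hierarchies is standard in descriptive set theory (for Boolean
algebras see \cite{CG}). The new point is a kernel that is dense in a coordinate
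subspace if the tree has a branch, and carries no non-zero finely divisible
measure if it has none.

Section~\ref{sec:actions} deals with minimal group actions and proves (A) and
(B). Section~\ref{sec:intrinsic} contains the transfinite criterion. In
Section~\ref{sec:saturated} we construct measures with values in groups of
continuous functions. We use them in Section~\ref{sec:trees} to prove (C), and
we close with two problems.

\subsection*{Notation and terminology}
Throughout, \(\N=\{0,1,\ldots\}\) and \(X\) is a Cantor space with a fixed
compatible metric. The space \(P(X)\) of Borel probability measures on \(X\)
carries the topology of pointwise convergence on clopen sets. We identify
a member of \(P(X)\) with its restriction to the clopen sets. The group of all
homeomorphisms preserving \(\mu\) is \(\Aut(\mu)\).

For \(G\leq\Homeo(X)\), let \(M(G)\) be the set of \(G\)-invariant members of
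\(P(X)\), and write \(M(h)\) if \(G\) is generated by \(h\). The action is
\emph{minimal} if all orbits are dense. A measure \(\mu\in M(G)\) is
\emph{ergodic} if every Borel set \(A\) with \(\mu(A\triangle gA)=0\) for all
\(g\in G\) has measure \(0\) or \(1\). Equivalently, \(\mu\) is an extreme point
of \(M(G)\).

Put \(S=\N^{<\N}\). We write \(o\) for the empty sequence, \(|s|\) for the
length of \(s\), and \(s|m\) for its initial segment of length \(m\).
A \emph{tree} is a non-empty subset of \(S\) closed under initial segments.
Trees form a compact space \(\Tr\subset2^S\). A tree is \emph{ill-founded} if it
has an infinite branch, and \emph{well-founded} otherwise. The ill-founded trees
form a complete analytic set, which is therefore not Borel
\cite[Theorem~27.1]{K}. An analytic set is thus complete as soon as its preimage
under some continuous map defined on \(\Tr\) is the set of ill-founded trees.

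\section{Invariant measures of minimal group actions}\label{sec:actions}

The goal of this section is the following result.

\begin{theorem}\label{thm:face}
Let \(G\leq\Homeo(X)\) act minimally. There is a minimal homeomorphism \(h\)
such that \(M(G)\) is a closed (possibly empty) face of \(M(h)\). In particular,
every \(G\)-ergodic measure is \(h\)-ergodic.
\end{theorem}

A countable subgroup that is dense in \(G\) for the uniform topology has the
same orbits on clopen sets as \(G\). So it acts minimally and has the same
invariant measures. Until the end of the proof we therefore assume that \(G\) is
countable. Every orbit meets every non-empty open set in infinitely many points.
In particular, the members of \(M(G)\) are non-atomic.

\begin{definition}
A \emph{\(G\)-map} is a homeomorphism between open subsets of \(X\) that agrees
with an element of \(G\) near each point of its domain. A \emph{castle} on
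a non-empty clopen set \(Y\) is a \(G\)-map
\[\sigma\colon Y\setminus R(\sigma)\to Y\setminus B(\sigma),\]
where \(R(\sigma),B(\sigma)\subset Y\) are clopen and some iterate of \(\sigma\)
has empty domain. Then \(Y\) is partitioned into \emph{columns}
\((x,\sigma x,\ldots,\sigma^{k-1}x)\), which start in the \emph{base}
\(B(\sigma)\) and end in the \emph{roof} \(R(\sigma)\). The \emph{height} \(k\)
is a locally constant function of \(x\). Unless stated otherwise, \(Y=X\).
\end{definition}

The empty map is a castle. If \(\sigma\) is a castle and \(\rho\) is a castle on
\(B(\sigma)\), we define a castle \(\sigma*\rho\) extending \(\sigma\): for
\(x\) in the domain of \(\rho\), it sends the last point of the column of \(x\)
to \(\rho(x)\). Its columns are concatenations of columns of \(\sigma\).

For a function \(f\) on \(X\), let \(A_\sigma f(x)\) be the average of \(f\)
over the column containing \(x\). If \(f\) is locally constant, so is
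\(A_\sigma f\). All \(G\)-maps preserve each \(\mu\in M(G)\). Hence \(A_\sigma\)
is the orthogonal projection of \(L^2(\mu)\) onto the functions that are
constant on columns.

We need three ways of extending a castle.

\begin{lemma}\label{lem:shrink}
Let \(\sigma\) be a castle, \(U\) a non-empty clopen set and \(\eps>0\). Then
\(\sigma\) extends to a castle whose base and roof have diameter less than
\(\eps\), and each of whose columns meets \(U\) and contains at least three
columns of \(\sigma\).
\end{lemma}
\begin{proof}
Choose non-empty clopen sets \(B_1,B_2,B_3\subset B(\sigma)\) as follows:
\(B_1\) has diameter less than \(\eps\); the columns starting in \(B_2\) meet
\(U\); and the last points of the columns starting in \(B_3\) form a set of
diameter less than \(\eps\). By minimality there are a non-empty clopen set
\(Z\subset B_1\) and \(g_2,g_3\in G\) such that \(g_2Z\subset B_2\),
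\(g_3Z\subset B_3\), and \(Z,g_2Z,g_3Z\) are pairwise disjoint. By minimality
and compactness, the rest of \(B(\sigma)\) splits into clopen sets
\(Y_1,\ldots,Y_m\) with \(u_iY_i\subset Z\) for some \(u_i\in G\).

For \(z\in Z\) make a list. It starts with \(z\) and \(g_2z\), continues with
the points \(u_i^{-1}z\) for those \(i\) with \(z\in u_iY_i\), in increasing
order of \(i\), and ends with \(g_3z\). These lists partition \(B(\sigma)\).
The set of indices used depends on \(z\) in a locally constant way, so the lists
are the columns of a castle \(\rho\) on \(B(\sigma)\). The castle
\(\sigma*\rho\) has the required properties.
\end{proof}

\begin{lemma}\label{lem:balance}
Every castle extends to a castle whose heights all lie in \([L,3L)\) for some
\(L\).
\end{lemma}
\begin{proof}
Let \(L\) be the largest height of the given castle \(\sigma\). Repeated use of
Lemma~\ref{lem:shrink} gives an extension \(\tau\) with all heights at least
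\(L\). Go up each column of \(\tau\) and collect its \(\sigma\)-columns into
groups, closing a group as soon as it has at least \(L\) points. Each group has
fewer than \(2L\) points. Fewer than \(L\) points remain at the top; add them to
the last group. The positions of the cuts are locally constant, so the groups
are the columns of a castle extending \(\sigma\).
\end{proof}

\begin{lemma}\label{lem:mix}
Let \(\sigma\) be a castle with all heights in \([L,3L)\). Let \(f\) be locally
constant, \(g\in G\) and \(\delta>0\). Then \(\sigma\) extends to a castle
\(\tau\) such that, for every \(\mu\in M(G)\),
\[
\mu\{|A_\sigma f-(A_\sigma f)\circ g|>\delta\}
\leq 2\,\mu\{|A_\tau f-A_\sigma f|\geq\delta/4\}.
\]
\end{lemma}
\begin{proof}
Let \(E\) be the clopen set measured on the left-hand side, and let \(p(x)\) be
the first point of the column containing \(x\). For \(x\in E\) we have
\(p(x)\neq p(gx)\). So \(E\) splits into clopen sets \(E_1,\ldots,E_r\) such
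that, on each \(E_j\), the maps \(p\) and \(p\circ g\) are given by single
elements of \(G\) and have disjoint images. Thus
\(\psi_j\colon p(x)\mapsto p(gx)\), for \(x\in E_j\), is a \(G\)-map with clopen
domain disjoint from its image.

We choose a maximal matching greedily. Put \(W_0=\varnothing\) and
\[
D_j=\{y\in p(E_j): y\notin W_{j-1},\ \psi_j(y)\notin W_{j-1}\},\qquad
W_j=W_{j-1}\cup D_j\cup\psi_j(D_j).
\]
The union \(\rho\) of the maps \(\psi_j|D_j\) is a castle on \(B(\sigma)\) with
heights at most \(2\). Let \(\tau=\sigma*\rho\) and \(W=p^{-1}(W_r)\). If
\(x\in E_j\), at least one of \(p(x),p(gx)\) lies in \(W_j\). Hence
\(E\subset W\cup g^{-1}W\), and \(\mu(E)\leq2\mu(W)\).

A column of \(\tau\) inside \(W\) consists of two columns of \(\sigma\) on which
the averages of \(f\) differ by more than \(\delta\). Each of the two holds at
least a quarter of its points. Therefore \(|A_\tau f-A_\sigma f|\geq\delta/4\)
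on \(W\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:face}]
List all triples \((U,g,\delta)\), with \(U\) non-empty clopen, \(g\in G\) and
\(\delta>0\) rational, as \((U_n,g_n,\delta_n)_{n\in\N}\), so that each triple
occurs infinitely often. Starting from the empty castle \(\sigma_0\), define
successive extensions:
\begin{itemize}
\item \(\sigma_{3n+1}\) by Lemma~\ref{lem:shrink}, applied to \(U_n\) and
 \(\eps=1/(n+1)\);
\item \(\sigma_{3n+2}\) by Lemma~\ref{lem:balance};
\item \(\sigma_{3n+3}\) by Lemma~\ref{lem:mix}, applied to \(1_{U_n}\), \(g_n\)
 and \(\delta_n\).
\end{itemize}
The bases decrease to a point \(b\), and the roofs decrease to a point \(r\).
The union of the castles is a \(G\)-map from \(X\setminus\{r\}\) onto
\(X\setminus\{b\}\). As \(X\) is the one-point compactification of both sets,
putting \(h(r)=b\) extends it to a homeomorphism \(h\) of \(X\).

Since \(h\) extends \(\sigma_n\), it maps \(R(\sigma_n)\) onto \(B(\sigma_n)\).
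So every forward orbit runs through a whole column of every \(\sigma_n\), and
therefore meets every \(U_n\). Thus \(h\) is minimal. It preserves each
\(\mu\in M(G)\), because \(\mu\) is non-atomic and \(h\) is a \(G\)-map off one
point.

Fix \(\mu\in M(G)\). The projections \(A_{\sigma_n}\) decrease, so they converge
strongly on \(L^2(\mu)\) to a projection \(Q\). Fix \((U,g,\delta)\), put
\(F_n=A_{\sigma_n}1_U\), and let \(n\) run through the indices at which this
triple is listed. By Lemma~\ref{lem:mix},
\[
\mu\{|F_{3n+2}-F_{3n+2}\circ g|>\delta\}
\leq2\mu\{|F_{3n+3}-F_{3n+2}|\geq\delta/4\}\longrightarrow0.
\]
It follows that \(Q1_U\) is \(G\)-invariant. By linearity and density, every
function in the range of \(Q\) is \(G\)-invariant. An \(h\)-invariant function
is fixed by all the \(A_{\sigma_n}\), and hence by \(Q\). So every
\(h\)-invariant member of \(L^2(\mu)\) is \(G\)-invariant.

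Finally, suppose \(\mu=t\mu_1+(1-t)\mu_2\) with \(0<t<1\) and
\(\mu_1,\mu_2\in M(h)\). The densities \(d\mu_i/d\mu\) are bounded and
\(h\)-invariant, hence \(G\)-invariant. Thus \(\mu_1,\mu_2\in M(G)\), and the
closed convex set \(M(G)\) is a face of \(M(h)\).
\end{proof}

\begin{corollary}\label{cor:criterion}
A measure \(\mu\in P(X)\) is fair iff \(\Aut(\mu)\) acts minimally. It is an
ergodic measure of a minimal homeomorphism iff \(\Aut(\mu)\) acts minimally and
\(\mu\) is ergodic for \(\Aut(\mu)\).
\end{corollary}
\begin{proof}
Minimality and ergodicity pass from a subgroup of \(\Aut(\mu)\) to the whole
group. For the converse implications apply Theorem~\ref{thm:face} to
\(G=\Aut(\mu)\).
\end{proof}

\section{An intrinsic criterion}\label{sec:intrinsic}

We now remove homeomorphisms from the description of fair measures. The tool is
Vaught's back-and-forth lemma (cf. \cite[\S5]{Kop}), which we shall also use in
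the later sections.

\begin{definition}
A relation \(\mathcal R\) between clopen subsets of two Cantor spaces is
a \emph{Vaught relation} if \(U\rel V\) implies the following:
\begin{itemize}
\item \(U=\varnothing\) iff \(V=\varnothing\);
\item for every clopen partition \(U=U_0\sqcup U_1\) there is a clopen partition
 \(V=V_0\sqcup V_1\) with \(U_0\rel V_0\) and \(U_1\rel V_1\); and the same
 holds when the partition of \(V\) is given first.
\end{itemize}
Empty parts are allowed here.
\end{definition}

\begin{lemma}\label{lem:vaught}
If \(\mathcal R\) is a Vaught relation and \(U\rel V\), there is a homeomorphism
\(\phi\colon U\to V\) such that every clopen subset of \(U\) is a finite
disjoint union of clopen sets \(W\) with \(W\rel\phi(W)\).
\end{lemma}
\begin{proof}
Enumerate the clopen subsets of \(U\) and of \(V\). Start with the trivial
partitions of \(U\) and \(V\). Alternately split all parts on one side by the
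next enumerated set, and split the matched parts on the other side so that
matched parts stay related. Discard the empty parts. In the limit we get an
isomorphism of the two clopen algebras, and \(\phi\) is its Stone dual.
\end{proof}

\begin{definition}
For \(\mu\in P(X)\) define relations \(\sim_\alpha\) between clopen sets by
recursion.
\begin{itemize}
\item \(U\sim_0V\) if \(\mu(U)=\mu(V)\) and the two sets are both empty or both
 non-empty.
\item \(U\sim_{\alpha+1}V\) if \(U\sim_\alpha V\) and every clopen partition of
 either set into two parts is matched by a clopen partition of the other set
 into \(\sim_\alpha\)-related parts.
\item At limit ordinals we take intersections.
\end{itemize}
We say that \(\mu\) satisfies \((C_\alpha)\) if, for each non-empty clopen
\(V\), there is a finite clopen partition of \(X\) in which every part is
\(\sim_\alpha\)-related to a clopen subset of \(V\).
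\end{definition}

There are only countably many clopen sets. So, by induction, for
\(\alpha<\omega_1\) and fixed \(U,V\), the set of \(\mu\) with
\(U\sim_\alpha V\) is Borel. Hence \((C_\alpha)\) is a Borel condition.

\begin{theorem}\label{thm:intrinsic}
A measure \(\mu\in P(X)\) is fair iff it satisfies \((C_\alpha)\) for all
\(\alpha<\omega_1\).
\end{theorem}
\begin{proof}
By induction, \(U\sim_\alpha g(U)\) for all \(g\in\Aut(\mu)\) and all
\(\alpha\). If \(\mu\) is fair, finitely many translates of a given non-empty
clopen \(V\) cover \(X\). Making them disjoint gives \((C_\alpha)\).

Conversely, the relations \(\sim_\alpha\) decrease on a countable set. So
\(\sim_\beta\) equals \(\sim_{\beta+1}\) for some \(\beta<\omega_1\), and then
\(\sim_\beta\) is a Vaught relation. Let \(V\) be non-empty and clopen, and let
\(x\notin V\). By \((C_\beta)\) and Lemma~\ref{lem:vaught}, there is
a measure-preserving homeomorphism \(\phi\) from a clopen neighbourhood of \(x\)
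onto a clopen subset of \(V\). Shrink its domain so that it is disjoint from
\(V\). The involution equal to \(\phi\) on this domain, to \(\phi^{-1}\) on its
image, and to the identity elsewhere belongs to \(\Aut(\mu)\) and sends \(x\)
into \(V\). Thus \(\Aut(\mu)\) acts minimally, and
Corollary~\ref{cor:criterion} applies.
\end{proof}

\section{Measures with values in groups of functions}\label{sec:saturated}

Let \(\Omega=S\cup\{\infty\}\) be the one-point compactification of the discrete
set \(S\). We give \(C(\Omega)\), the space of continuous real functions, the
supremum norm. We write \(f<g\) if \(f(\omega)<g(\omega)\) for all
\(\omega\in\Omega\). By compactness, this relation persists under small
perturbations of \(f\) and \(g\).

\begin{definition}
Let \(\Gamma\) be a countable dense subgroup of \(C(\Omega)\) containing the
constant \(1\). A \emph{saturated \(\Gamma\)-measure} on a Cantor space \(Y\) is
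a finitely additive map \(\nu\) from the clopen subsets of \(Y\) to \(\Gamma\)
such that:
\begin{enumerate}[\upshape(S1)]
\item \(\nu(Y)=1\), and \(\nu(U)>0\) for all non-empty clopen \(U\);
\item if \(U\) is clopen, \(\gamma\in\Gamma\) and \(0<\gamma<\nu(U)\), then
 \(\nu(V)=\gamma\) for some clopen \(V\subset U\).
\end{enumerate}
The group of homeomorphisms preserving \(\nu\) is denoted by \(\Aut(\nu)\).
\end{definition}

For a single group \(\Gamma\), the existence of such a measure is a special case
of the existence theorem for homogeneous measures in \cite[Section~2]{N}. It can
also be deduced from \cite{HPS}. We need continuous dependence on a parameter,
so we give a direct construction.

\begin{lemma}\label{lem:exists}
Let \(\Gamma_*\) be a countable subgroup of \(C(\Omega)\). For \(T\in\Tr\) let
\(\Gamma_T\leq\Gamma_*\) be dense in \(C(\Omega)\) and contain \(1\). Assume
that \(\{T:\gamma\in\Gamma_T\}\) is clopen for each \(\gamma\in\Gamma_*\). Then
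there are saturated \(\Gamma_T\)-measures \(\nu_T\) on \(2^\N\) such that
\(T\mapsto\nu_T(U)\) is locally constant for each clopen \(U\).
\end{lemma}
\begin{proof}
List all pairs consisting of a clopen set and an element of \(\Gamma_*\) as
\((U_n,\gamma_n)_{n\in\N}\), each infinitely often. We define \(\nu_T\) on the
cylinders \([w]\) by induction on \(|w|\), starting from \(\nu_T(2^\N)=1\).
Suppose that strictly positive values in \(\Gamma_T\), locally constant in
\(T\), have been assigned to the cylinders of length \(n\).

Call step \(n\) \emph{active} for \(T\) if \(U_n\) is a union of such cylinders,
\(\gamma_n\in\Gamma_T\), and \(0<\gamma_n<\nu_T(U_n)\). Call a family
\((x_w)_{|w|=n}\) in \(\Gamma_*\) \emph{admissible} for \(T\) if
\begin{itemize}
\item \(x_w\in\Gamma_T\) and \(0<x_w<\nu_T([w])\) for all \(w\); and
\item if the step is active, then \(\sum_{[w]\subset U_n}x_w=\gamma_n\).
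\end{itemize}
Admissible families exist. In an active step, for all but one of the cylinders
\([w]\subset U_n\), take \(x_w\in\Gamma_T\) close to the function
\(\nu_T([w])\gamma_n/\nu_T(U_n)\). Determine the last one from the required sum.
It is then close to the corresponding function too. In all other cases take
\(x_w\) close to \(\nu_T([w])/2\).

Choose the first admissible family in a fixed enumeration of all families, and
put \(\nu_T([w0])=x_w\) and \(\nu_T([w1])=\nu_T([w])-x_w\). Each family is
admissible for a clopen set of trees, so the new values are locally constant in
\(T\).

Property (S1) is clear. A pair \((U,\gamma)\) as in (S2) is listed at some
active step, and this step produces the required subset.
\end{proof}

\begin{lemma}\label{lem:saturated}
Let \(\nu\) be a saturated \(\Gamma\)-measure on \(Y\).
\begin{enumerate}[\upshape(a)]
\item For each \(\eps>0\) there is a finite clopen partition of \(Y\) such that
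 \(\|\nu(W)\|<\eps\) for every clopen subset \(W\) of any of its parts.
\item \(\Aut(\nu)\) acts minimally.
\item The probability measure \(\lambda(U)=\nu(U)(\infty)\) is ergodic for
 \(\Aut(\nu)\).
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take \(m\geq2\) with \(1/m<\eps\). Choose \(\gamma\in\Gamma\) so close
to \(1/m\) that both \(\gamma\) and \(1-(m-1)\gamma\) lie strictly between \(0\)
and \(\eps\). By (S2) we can remove \(m-1\) disjoint clopen sets of measure
\(\gamma\). Together with the remainder they form the required partition.

By (S1) and (S2), equality of \(\nu\)-measure is a Vaught relation. Applying
Lemma~\ref{lem:vaught} to two sets and to their complements, we obtain
\begin{equation}\label{eq:homogeneous}
\nu(U)=\nu(V)\quad\Longrightarrow\quad g(U)=V\text{ for some }g\in\Aut(\nu).
\end{equation}
If \(V\) is non-empty and clopen, then by (a) each point has a clopen
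neighbourhood \(U\) with \(\nu(U)<\nu(V)\). By (S2) and \eqref{eq:homogeneous},
some element of \(\Aut(\nu)\) maps \(U\) into \(V\). This proves (b).

For (c) we use the argument behind the usual purity criterion for traces (cf.
\cite[Section~1]{BH}). Suppose that a Borel set \(A\) is invariant modulo null
sets and that \(4\eps<\lambda(A)<1-4\eps\) for some \(\eps>0\). Choose a clopen
\(U\) with \(\lambda(U\triangle A)<\eps\), and put \(V=Y\setminus U\). Both sets
have \(\lambda\)-measure greater than \(3\eps\). By density there is
\(\gamma\in\Gamma\) with
\[0<\gamma<\min(\nu(U),\nu(V))\qquad\text{and}\qquad\gamma(\infty)>2\eps.\]
Take clopen sets \(U'\subset U\) and \(V'\subset V\) of \(\nu\)-measure
\(\gamma\). By \eqref{eq:homogeneous}, \(\lambda(U'\cap A)=\lambda(V'\cap A)\).
But the left-hand side is greater than \(\eps\) and the right-hand side is less
than \(\eps\), a contradiction.
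\end{proof}

\section{The complexity of fairness}\label{sec:trees}

We come to the main construction.

\begin{theorem}\label{thm:trees}
There are a partition \(X=X_1\sqcup X_2\) into non-empty clopen sets and
a continuous map \(T\mapsto\mu_T\) from \(\Tr\) to \(P(X)\) such that:
\begin{enumerate}[\upshape(A)]
\item each \(\mu_T\) takes rational values on clopen sets;
\item if \(T\) is well-founded, every element of \(\Aut(\mu_T)\) maps \(X_1\)
 onto itself;
\item if \(T\) is ill-founded, \(\mu_T\) is an ergodic measure of a minimal
 homeomorphism.
\end{enumerate}
\end{theorem}

The two halves of \(X\) will carry measures with values in the same group
\(\Gamma_T\). They will be saturated for two orderings that differ only at the
coordinate \(o\). Evaluation at \(\infty\) will hide this difference precisely
when \(T\) has a branch. We first define the groups and the measures, and then
treat the two cases in separate lemmas.

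Let \(\Lambda\) be the group of integer-valued functions in \(C(\Omega)\). Let
\(p_0<p_1<\cdots\) be the odd primes. Choose \(d_j\in p_j^{-1}\Lambda\) such
that \(d_j(\infty)\notin\Z\) and the sequence \((d_j)\) is dense in
\(C(\Omega)\). To do so, list a countable dense set of locally constant
functions with infinite repetition, round the \(j\)th one to multiples of
\(1/p_j\), and add the constant \(1/p_j\) if necessary. Put
\(D=\Lambda+\sum_j\Z d_j\). If a finite sum \(\sum_jn_jd_j(\infty)\) is an
integer, then \(p_j\) divides \(n_j\) for all \(j\). Consequently,
\begin{equation}\label{eq:D}
d\in D,\quad d(\infty)=0\quad\Longrightarrow\quad d\in\Lambda.
\end{equation}

Next choose functions \(q_n\colon\N\to2^{-n}\Z\), with \(q_n(m)=0\) for
\(m\geq n\), so that each finitely supported function from \(\N\) to the dyadic
rationals equals \(q_n\) for infinitely many \(n\). Let \(e_s\in C(\Omega)\) be
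the indicator function of the point \(s\in S\). For \(|s|=n\) and \(T\in\Tr\)
define
\[
k_s=2^{-n}e_s+\sum_{m<n}q_n(m)\,e_{s|m},\qquad
\Gamma_T=D+\sum_{s\in T}\Z k_s.
\]
The function \(k_s\) vanishes outside the set of initial segments of \(s\), and
\(2^{|s|}k_s\in\Lambda\). All the groups \(\Gamma_T\) are dense and contain
\(1\). They lie in the countable group \(\Gamma_S\), which consists of
rational-valued functions.

\begin{lemma}\label{lem:normal}
Each \(\gamma\in\Gamma_S\) has a unique expression as a finite sum
\[
\gamma=d+\sum_{s\in S}c_s(\gamma)k_s,\qquad d\in D,\quad
c_s(\gamma)\in\{0,\ldots,2^{|s|}-1\}.
\]
The map \(c_s\) is additive modulo \(2^{|s|}\). Moreover, \(\gamma\in\Gamma_T\)
iff \(c_s(\gamma)=0\) for all \(s\notin T\); and if \(\gamma(\infty)=0\), then
\(d\in\Lambda\).
\end{lemma}
\begin{proof}
The expression exists because \(2^{|s|}k_s\in D\). The last claim follows from
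\eqref{eq:D}. For the other claims it suffices to show that a relation
\(d+\sum_sn_sk_s=0\), with \(d\in D\) and \(n_s\in\Z\), forces \(2^{|s|}\) to
divide \(n_s\) for all \(s\). By \eqref{eq:D}, \(d\in\Lambda\). Absorb into
\(d\) all terms for which the divisibility holds. If some terms remain, choose
among them one with \(|s|\) maximal. Evaluation at \(s\) gives
\(2^{-|s|}n_s\in\Z\), a contradiction.
\end{proof}

In particular, \(\{T:\gamma\in\Gamma_T\}\) is clopen for each
\(\gamma\in\Gamma_S\).

Let \(J_1\) be the identity of \(C(\Omega)\), and define \(J_2\) by
\[
(J_2f)(o)=\tfrac12\bigl(f(o)+f(\infty)\bigr),\qquad
(J_2f)(\omega)=f(\omega)\quad(\omega\neq o).
\]
Both maps are linear homeomorphisms that fix \(1\). Split \(X\) into non-empty
clopen sets \(X_1\) and \(X_2\), and identify each of them with \(2^\N\). Apply
Lemma~\ref{lem:exists} to the family \((J_i\Gamma_T)_T\) and compose the
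resulting measures with \(J_i^{-1}\). We obtain finitely additive maps
\(\nu_{i,T}\) from the clopen subsets of \(X_i\) to \(\Gamma_T\) such that
\[J_i\nu_{i,T}\text{ is a saturated }J_i\Gamma_T\text{-measure}\qquad(i=1,2).\]
For clopen \(W\subset X\) put
\[
\mu_T(W)=\tfrac12\,\nu_{1,T}(W\cap X_1)(\infty)
+\tfrac12\,\nu_{2,T}(W\cap X_2)(\infty).
\]
The maps \(J_i\) do not change the value at \(\infty\). So \(\mu_T\) is
a probability measure with rational clopen values, and it depends continuously
on \(T\). From now on \(T\) is fixed and we write \(\nu_i\) for \(\nu_{i,T}\).

\begin{lemma}\label{lem:wf}
If \(T\) is well-founded, there is no \(\mu_T\)-preserving homeomorphism from
a non-empty clopen set \(U\subset X_1\) onto a clopen set \(V\subset X_2\).
\end{lemma}
\begin{proof}
Suppose \(\phi\colon U\to V\) is such a map. For clopen \(W\subset U\) put
\[\kappa(W)=\nu_1(W)-\nu_2(\phi(W)).\]
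Then \(\kappa\) is finitely additive, \(\kappa(W)\in\Gamma_T\), and
\(\kappa(W)(\infty)=0\). By Lemma~\ref{lem:saturated}(a), applied on both sides,
and by continuity of \(J_2^{-1}\), we have:
\begin{itemize}
\item[\((*)\)] for each \(\eps>0\), every clopen \(W\subset U\) is a finite
 disjoint union of clopen sets \(W'\) with \(\|\kappa(W')\|<\eps\).
\end{itemize}

We claim that \(\kappa=0\). Let \(E\) be the set of all \(s\) such that
\(c_s(\kappa(W))\neq0\) for some clopen \(W\subset U\). Then \(E\subset T\).
Suppose that \(E\) is non-empty. Since \(T\) is well-founded, some \(s\in E\)
has no proper extension in \(E\). By Lemma~\ref{lem:normal},
\[\kappa(W)(s)\in2^{-|s|}c_s(\kappa(W))+\Z\qquad\text{for all clopen }W\subset U.\]
Thus \(\|\kappa(W')\|<2^{-|s|}\) implies \(\kappa(W')(s)=0\), and hence
\(c_s(\kappa(W'))=0\). By \((*)\) and additivity, \(c_s(\kappa(W))=0\) for all
\(W\), which contradicts \(s\in E\). So \(E\) is empty, and \(\kappa\) takes
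values in \(\Lambda\). Now \((*)\) with \(\eps=1\) gives \(\kappa=0\).

For \(\eta>0\) let \(f=\eta(1-\frac32e_o)\). Then \(f(o)=-\eta/2\), while
\(J_2f\) equals \(\eta/4\) at \(o\) and \(\eta\) elsewhere. Taking \(\eta\)
small and approximating \(f\), we find \(\gamma\in\Gamma_T\) with
\[\gamma(o)<0\qquad\text{and}\qquad0<J_2\gamma<J_2\nu_2(V).\]
By (S2), \(\nu_2(V')=\gamma\) for some clopen \(V'\subset V\). Since
\(\kappa=0\), we get \(\nu_1(\phi^{-1}(V'))=\gamma\). This is impossible,
because the values of \(\nu_1\) are non-negative functions.
\end{proof}

\begin{lemma}\label{lem:if}
If \(T\) is ill-founded, there is a \(\mu_T\)-preserving homeomorphism from
\(X_1\) onto \(X_2\).
\end{lemma}
\begin{proof}
Let \(b\in\N^\N\) be a branch of \(T\) and put \(A=\{b|n:n\in\N\}\). Note that
\(o\in A\) and \(\infty\notin A\). Let \(C_A\) be the space of functions in
\(C(\Omega)\) that vanish outside \(A\).

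The group \(\Gamma_T\cap C_A\) is dense in \(C_A\). Indeed, the functions
\(f=\sum_mq(m)e_{b|m}\), with \(q\) finitely supported and dyadic, are dense in
\(C_A\). For each of them there are infinitely many \(n\) with
\(k_{b|n}=f+2^{-n}e_{b|n}\), and \(k_{b|n}\in\Gamma_T\cap C_A\).

For clopen sets \(U_1\subset X_1\) and \(U_2\subset X_2\), write \(U_1\rel U_2\)
if \(\nu_1(U_1)-\nu_2(U_2)\in C_A\). Then \(X_1\rel X_2\), and related sets have
the same \(\mu_T\)-measure. In particular, they are both empty or both
non-empty. By Lemma~\ref{lem:vaught}, it remains to verify the splitting
property of a Vaught relation.

Let \(U_1\rel U_2\) and \(\{i,j\}=\{1,2\}\). Let \(W\) be a clopen subset of
\(U_i\). We may assume that \(W\neq\varnothing\) and \(W\neq U_i\). Using
pointwise operations, put
\[f=\frac{J_i\nu_i(W)}{J_i\nu_i(U_i)}\cdot J_j\nu_j(U_j).\]
Then \(f\in C(\Omega)\) and \(0<f<J_j\nu_j(U_j)\). The operators \(J_1\) and
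\(J_2\) do not change values outside \(A\), and there
\(\nu_i(U_i)=\nu_j(U_j)\). Hence
\[J_j^{-1}f-\nu_i(W)\in C_A.\]
Choose \(\ell\in\Gamma_T\cap C_A\) so close to this function that
\(\gamma=\nu_i(W)+\ell\) satisfies
\[0<J_j\gamma<J_j\nu_j(U_j).\]
By (S2) there is a clopen set \(W'\subset U_j\) with \(\nu_j(W')=\gamma\). Then
\(\nu_j(W')-\nu_i(W)\in C_A\). By additivity, the same holds for
\(U_j\setminus W'\) and \(U_i\setminus W\), as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Continuity and (A) have already been noted.

Let \(T\) be well-founded and \(g\in\Aut(\mu_T)\). By Lemma~\ref{lem:wf}, the
clopen set \(X_1\cap g^{-1}(X_2)\) is empty, so \(g(X_1)\subset X_1\). The same
holds for \(g^{-1}\), which gives (B).

Let \(T\) be ill-founded. The group \(\Aut(\mu_T)\) contains \(\Aut(\nu_1)\),
extended by the identity on \(X_2\). By Lemma~\ref{lem:saturated}, this subgroup
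acts minimally and ergodically on \(X_1\). By Lemma~\ref{lem:if},
\(\Aut(\mu_T)\) also contains an involution that exchanges \(X_1\) and \(X_2\).
So \(\Aut(\mu_T)\) acts minimally and ergodically on \(X\), and (C) follows from
Corollary~\ref{cor:criterion}.
\end{proof}

\begin{corollary}\label{cor:complete}
The following subsets of \(P(X)\) are complete analytic:
\begin{enumerate}[\upshape(a)]
\item the set of fair measures;
\item the set of ergodic measures of minimal homeomorphisms.
\end{enumerate}
The same holds for their intersections with the set of measures having rational
clopen values.
\end{corollary}
\begin{proof}
The pairs \((\mu,h)\) with \(h\) minimal and \(\mu\in M(h)\) form a Borel subset
of \(P(X)\times\Homeo(X)\). Among them, ergodicity is a Borel condition. Indeed,
by the mean ergodic theorem it says that
\[
\lim_{n\to\infty}\int\Bigl|\frac1n\sum_{k<n}1_U\circ h^k-\mu(U)\Bigr|^2\,d\mu=0
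\qquad\text{for all clopen }U.
\]
Having rational clopen values is also a Borel condition. So all four sets are
analytic. By Theorem~\ref{thm:trees}, the preimage of each of them under
\(T\mapsto\mu_T\) is the set of ill-founded trees.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. It also shows that the
criterion of Theorem~\ref{thm:intrinsic} needs unboundedly many countable
ordinals.

\begin{corollary}\label{cor:rank}
For each \(\alpha<\omega_1\) there is a measure \(\mu\) with rational clopen
values that satisfies \((C_\alpha)\), although \(\Aut(\mu)\) leaves invariant
a clopen set different from \(\varnothing\) and \(X\).
\end{corollary}
\begin{proof}
The set of trees \(T\) for which \(\mu_T\) satisfies \((C_\alpha)\) is Borel. It
contains all ill-founded trees, by Theorems~\ref{thm:intrinsic} and
\ref{thm:trees}. As these do not form a Borel set, it also contains
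a well-founded tree.
\end{proof}

\begin{remark}
Theorem~\ref{thm:trees} rules out a Borel description of any class of measures
that contains the ergodic measures of minimal homeomorphisms and contains no
measure whose automorphism group has a non-trivial invariant clopen set. One
such class consists of the measures preserved by a homeomorphism with a dense
orbit. Another consists of the full measures that are ergodic for some
homeomorphism.
\end{remark}

Our examples use infinitely many coordinates in an essential way, whereas the
uniquely ergodic case is Borel. We do not know what happens in between.

\begin{problem}
Fix \(n\geq2\). Do the ergodic measures of minimal homeomorphisms with at most
\(n\) ergodic measures form a Borel subset of \(P(X)\)?
\end{problem}

\begin{problem}
Does every countable ordinal occur, for some measure with rational clopen
values, as the least \(\alpha\) for which \((C_\alpha)\) fails?
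\end{problem}

\end{document}
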